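# Quantum strings coupled to principal 2-bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parallel transport along surfaces couples classical strings to a connection on a principal 2-bundle. In this article we construct a corresponding quantum dynamics, for every connection on an abelian principal 2-bundle (gerbe) over every closed Riemannian manifold. The Hamiltonian is the covariant Laplacian, in the $L^2$ metric, of the transgression line bundle over Brownian loops. We prove that it exists as a self-adjoint operator after one explicit, local, logarithmic counterterm is subtracted. We also prove that the counterterm is necessary, and that the renormalized operator determines the curvature of the 2-bundle.

## 1 Introduction

A connection on a principal 2-bundle has a parallel transport along paths and surfaces. For abelian 2-bundles this goes back to Gawędzki and Brylinski [Gaw88, Bry93]. For general structure 2-groups it was axiomatized in [SW13] and constructed by Waldorf in [Wal18]. The theory was developed in order to couple strings to gauge fields, and it does so on the classical level. The present article is about the quantum level.

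The states of a charged particle are sections of a line bundle, and its Hamiltonian is the covariant Laplacian. Gawędzki observed that the states of a string are sections of a line bundle over the loop space, whose parallel transport is the transport along surfaces. So the Hamiltonian should be a covariant Laplacian on the loop space.

This requires a measure and a metric. We take the Brownian loop measure and the $L^2$ metric, in which the kinetic energy is local along the string. In flat space the corresponding formal Lagrangian is $\frac14\int(|\partial_tu|^2-|\partial_x^2u|^2)\,dx$ plus the Wess–Zumino term. It describes a string with bending stiffness, that is, a sigma model with dynamical exponent two [Hoř09].

Without a gauge field, this Laplacian was constructed by Röckner, Wu, Zhu and Zhu [RWZZ20]. It is the Dirichlet form counterpart of the geometric stochastic heat equation [BGHZ22]. With a gauge field, the closest work is that of Léandre [Léa06]. He defines transport along random surfaces driven by a noise that is correlated along the string, so the kinetic term is not local. Local models have been treated for special homogeneous backgrounds, algebraically as in [FGK88] or probabilistically as in [GKR25]. We know of no construction with a local kinetic term in a general background.

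The difficulty is that the curvature of the line bundle contains the velocity of the loop, and the velocity of a Brownian loop is white noise. We therefore proceed in two steps.

1. We embed the manifold isometrically into Euclidean space and smooth each loop by the heat flow. This gives a line bundle $L$ over the continuous loops, and for each smoothing time $\varepsilon>0$ a connection $\nabla^\varepsilon$ on $L$.
2. We subtract a divergent potential from $\nabla^{\varepsilon*}\nabla^\varepsilon$ and let $\varepsilon\to0$.

**Theorem A.** *Let $M$ be a closed Riemannian manifold, and let $\mathcal P$ be a principal $BU(1)$-2-bundle over $M$ with a connection of curvature $H\in\Omega^3(M)$. Set*
$$\mathcal H_\varepsilon:=\nabla^{\varepsilon*}\nabla^\varepsilon-\frac{\sqrt3}{4\pi}\,\log\frac1\varepsilon\int_{S^1}|H(u(x))|^2\,dx .$$

*(a) As $\varepsilon\to0$, the operators $\mathcal H_\varepsilon$ converge in the strong resolvent sense to a self-adjoint operator $\mathcal H$ on $L^2(L)$. Equivalently, the unitary groups $e^{-it\mathcal H_\varepsilon}$ converge strongly.*

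*(b) Up to a canonical gauge transformation, $\mathcal H$ does not depend on the embedding.*

*(c) If $M$ is a flat torus, then on each component of the loop space $\mathcal H$ is bounded below, and the convergence holds in the norm resolvent sense.*

Here a *gauge transformation* is a measurable, fibrewise unitary isomorphism. There is no condition on the size of $H$ or on its cohomology class. The second theorem shows that the renormalization is needed and that it does not erase the gauge field.

**Theorem B.** *(a) If $H\ne0$ almost everywhere, then $(\nabla^{\varepsilon*}\nabla^\varepsilon+1)^{-1}\to0$ strongly.*

*(b) If the Hamiltonians of two 2-bundles with connection over $M$ are related by a gauge transformation, then the two curvatures are equal.*

The proofs compare neighbouring scales. The difference $\nabla^\varepsilon-\nabla^{\varepsilon/2}$ is not small. However, up to a small error it is the divergence of a small bivector field. Integration by parts turns its effect into a scalar potential, which self-averages along the string to the counterterm.

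Trading a singular term for a gradient in this way is familiar from stochastic Burgers equations [GJ13]. The logarithmic self-energy resembles that of Nelson's model [Nel64], and the underlying divergence is a variance blow-up in the sense of [Hai24]. The Gaussian integral behind our constant also occurs in [BGHZ22, Theorem 4.1].

We make no claim about the relativistic sigma model. We prove a lower bound for $\mathcal H$ only for flat tori. Non-abelian structure 2-groups are covered only through Remark 2.1.

Section 2 collects what we need about loop spaces, and Section 3 defines the regularized operators. Section 4 contains the comparison of scales, and Section 5 contains the proofs of both theorems. Two pieces of functional analysis are placed in an appendix.

## 2 Loop spaces

### 2.1 Transgression

Let $S^1=\mathbb R/\mathbb Z$ and $LM=C^\infty(S^1,M)$. A prime denotes the derivative in $x\in S^1$. Repeated frame indices are summed, and $|H|^2=\frac16H_{abc}H_{abc}$ in an orthonormal frame. Hermitian products are antilinear in the first argument.

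For a loop $\gamma$, the transformations from the identity to the parallel transport anafunctor $F_\gamma$ of [Wal18] form a $U(1)$-torsor. Transport along surfaces identifies these torsors along paths of loops. We use only the classical outcome [Gaw88, Bry93]: there is a Hermitian line bundle $\mathcal L$ over $LM$ with a unitary connection of curvature $iF$, where
$$F_\gamma(X,Y)=\int_{S^1}H(\gamma',X,Y)\,dx. \tag{2.1}$$
This formula fixes our normalization of the closed real 3-form $H$.

**Remark 2.1.** The unitary symmetries of a 2-Hilbert space of rank $r$ form the 2-group $\Gamma_r=(U(1)^r\to S_r)$. A $\Gamma_r$-2-bundle with connection is an $r$-sheeted covering of $M$ together with an abelian 2-bundle with connection on the covering space. Thus our results apply to a fake-flat connection for any Lie 2-group $\Gamma$, coupled through a homomorphism $\Gamma\to\Gamma_r$.

### 2.2 The Brownian loop measure

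Let $\mathcal X=C(S^1,M)$. The *Brownian loop measure* $\mu$ is the rotation invariant probability measure whose marginals are proportional to cyclic products of heat kernels of $\frac12\Delta$. On an arc of length $\frac12$ it has a bounded density with respect to the law $\mathbb P$ of stationary Brownian motion.

The tangent space at $u\in\mathcal X$ is $L^2(u^*TM)$, and we identify vectors and covectors. Let $D$ be the gradient on smooth functions of finitely many integrals $\int c(x,u(x))\,dx$ with $c\in C^\infty(S^1\times M)$. It is closable, by (2.5) below. Its closure, with domain $\mathcal D$, defines the Dirichlet form $\int|Df|^2d\mu$ of [RWZZ20].

We use the standard calculus of such forms. The space $\mathcal B:=\mathcal D\cap L^\infty$ is an algebra, the Lipschitz chain rule holds, and $Df=0$ almost everywhere on $\{f=0\}$.

Fix an isometric embedding $M\subset\mathbb R^n$, and put $E:=L^2(S^1,\mathbb R^n)$. Define
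$$g_s(x):=(4\pi s)^{-1/2}e^{-x^2/4s},\qquad u_s:=g_s*u,\qquad\text{so that}\quad\partial_su_s=u_s''.$$

A function or differential form on $\mathcal X$ is called *regular* if it is the pullback of a smooth one on $E$ along $u\mapsto u_s$, for some $s>0$. The image of $\mathcal X$ under this map is relatively compact in $E$, so regular objects have bounded derivatives. Regular functions lie in $\mathcal D$, by Fourier truncation. They form a core, since $\int c(x,u_s(x))\,dx$ converges in $\mathcal D$ as $s\to0$, for any smooth extension of $c$.

For a family of random variables we write $A=O(\varepsilon^a)$ if
$$\|A\|_{L^q}\le C_{q,\eta}\,\varepsilon^{a-\eta}\qquad\text{for all }q<\infty\text{ and }\eta>0,$$
uniformly in all other parameters. We write $O(\varepsilon^\infty)$ if this holds for every $a$. By the inequalities of Hölder and Minkowski, such estimates can be multiplied and integrated over parameters.

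Brownian increments over a length $s$ are $O(s^{1/2})$. Convolving and applying the Sobolev embedding, we get for $j\ge1$ and $s\le 1$
$$\|\partial_x^ju_s\|_\infty=O(s^{1/4-j/2}),\qquad\text{and always}\quad\|\partial_x^ju_s\|_\infty\le Cs^{-j/2}. \tag{2.2}$$

Let $\pi:U\to M$ be a tubular neighbourhood that contains the closed $2\delta$-neighbourhood of $M$. We put
$$T(u):=\sup\{t\le1:\|u_s-u\|_\infty\le\delta\text{ for all }s\le t\}>0,\qquad G_\varepsilon:=\{T\ge\varepsilon\}.$$

**Lemma 2.2.** *For small $\varepsilon$ there is $\chi_\varepsilon\in\mathcal B$ with $0\le\chi_\varepsilon\le1$, vanishing outside $G_\varepsilon$, such that $1-\chi_\varepsilon$ and $|D\chi_\varepsilon|$ are $O(\varepsilon^\infty)$.*

*Proof.* The function $\|u_s''\|_\infty$ lies in $\mathcal D$, with gradient at most $Cs^{-5/4}$. By (2.2), the indicator function of $\{\|u''_s\|_\infty>s^{-7/8}\}$ is $O(s^\infty)$. Hence
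$$S:=\int_0^\varepsilon\big(\|u_s''\|_\infty-s^{-7/8}\big)_+\,ds$$
lies in $\mathcal D$, and $S$ and $|DS|$ are $O(\varepsilon^\infty)$. For $s\le\varepsilon$ we have $\|u_s-u\|_\infty\le8\varepsilon^{1/8}+S$. So $\chi_\varepsilon:=(1-2S/\delta)_+$ has the required properties. ∎

### 2.3 Integration by parts

Put $\ell:=\sqrt\varepsilon\log(1/\varepsilon)$. The *window* at $x\in S^1$ is $I=[x-\ell,x+\ell]$. For $s\le2\varepsilon$, the kernel $g_s$ and its derivatives contribute $O(\varepsilon^\infty)$ at distances larger than $\ell/4$. We discard such tails without further comment.

Let $m:=u(x-\ell)$, and let $\bar e_b$ be an orthonormal frame at $m$ that depends measurably on $m$. Let $e_b(y)$ be its stochastic parallel transport along $u|_I$. Let $w$ be the anti-development of $u|_I$, extended by constants outside $I$. Under $\mathbb P$, it is a Euclidean Brownian motion on $I$, independent of the past.

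In $\mathbb R^n$ we have $du=e_b\circ dw^b$, and $e_b$ solves a stochastic differential equation with bounded smooth coefficients. The Burkholder inequality gives, for $y\in I$,
$$e_b(y)=\bar e_b+O(\varepsilon^{1/4}),\qquad u(y)=m+\bar e_bw^b(y)+O(\varepsilon^{1/2}). \tag{2.3}$$
We convolve the second formula with $g_s$. For $\varepsilon^2\le s\le\varepsilon$, $|y-x|\le\ell/2$ and $j=1,2$, this gives
$$u_s(y)=m+O(\varepsilon^{1/4}),\qquad\partial^ju_s(y)=\bar e_b\,\partial^jw^b_s(y)+O(\varepsilon^{1/2}s^{-j/2}), \tag{2.4}$$
where $\partial^jw_s=O(s^{1/4-j/2})$.

Let $h$ be a smooth function supported in the interior of $I$, and consider the vector fields $X_b(y):=h(y)e_b(y)$. We use the following results of Driver [Dri92, Dri97, Dri99].

**Theorem 2.3.** *(a) For smooth functions $f$ of finitely many values of $u$ and of the frame $e$,*
$$\int X_bf\,d\mu=\int f\,\delta_b\,d\mu,\qquad\delta_b:=\int_Ih'\,dw^b+\frac12\int_Ih\,\mathrm{Ric}(e_b,e_c)\,dw^c. \tag{2.5}$$

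*(b) The covariant derivative of $e_c(y)$ along $X_b$ is $A_b(y)e_c(y)$. Up to the sign convention for the curvature tensor, the matrix of $A_b(y)$ is $\int_{x-\ell}^yh\,\mathrm{Rm}(e_a,e_b,\cdot,\cdot)\circ dw^a$.*

Driver states these results for Brownian motion. Since $h$ vanishes near both ends of $I$, they remain valid after conditioning on the end points. By the Markov property they hold for $\mu$, and $f$ may depend measurably on the loop outside $I$. By Riemann sums, $f$ may also contain regular factors, and by density (2.5) holds for $f\in\mathcal D$.

The second fundamental form of $M$ is symmetric, so (b) gives
$$[X_b,X_c]=h\,(A_be_c-A_ce_b). \tag{2.6}$$

**Lemma 2.4.** *Let $Y(x)$ be a function of $u$ on the window at $x$, with $Y(x)=O(\varepsilon^{-a})$ under $\mathbb P$. Let $\bar Y(x)$ be its $\mathbb P$-expectation given the past up to $x-\ell$. Then $\int_{S^1}(Y-\bar Y)\,dx=O(\varepsilon^{1/4-a})$ under $\mu$.*

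*Proof.* It suffices to integrate over an arc of length $\frac14$ and to work under $\mathbb P$. For fixed $x$, the values of $Y-\bar Y$ at the points $x+2j\ell$ are martingale differences. There are at most $1/\ell$ of them, so their sum is $O(\ell^{-1/2}\varepsilon^{-a})$ by the Burkholder inequality. Now integrate over $x$ in an interval of length $2\ell$. ∎

## 3 Regularized Hamiltonians

We pull $\mathcal L$ back to $LU$ along $\pi$. For any closed 3-form $\Theta$ on $M$, we also write $\Theta$ for a compactly supported form on $\mathbb R^n$ that equals $\pi^*\Theta$ on the $2\delta$-neighbourhood of $M$. We define regular forms
$$F^\Theta_s(X,Y):=\int\Theta(u_s)(u_s',X_s,Y_s)\,dx,\qquad\beta^\Theta_s(X):=\int\Theta(u_s)(u_s',u_s'',X_s)\,dx,$$
and $\alpha^\Theta_{\varepsilon',\varepsilon}:=\int_{\varepsilon'}^\varepsilon\beta^\Theta_s\,ds$. We omit the superscript when $\Theta=H$. By (2.2) we have $|\beta^\Theta_s|=O(s^{-1})$. Cartan's formula gives
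$$d\alpha^\Theta_{\varepsilon',\varepsilon}=F^\Theta_\varepsilon-F^\Theta_{\varepsilon'}\quad\text{on }G_\varepsilon,\text{ for }\varepsilon'\le\varepsilon. \tag{3.1}$$

For $u\in\mathcal X$, parallel transport along $s\mapsto u_s$ identifies the lines $\mathcal L_{u_s}$ with $0<s\le T(u)$. We call the resulting line $L_u$. Over $G_s$, the bundle $L$ carries the connection pulled back along $u\mapsto u_s$. It has curvature $iF_s$, and by (2.1) its derivative in $s$ is $i\beta_s$.

**Definition 3.1.** A *test section* of $L$ is a finite sum of sections $f\cdot\sigma(u_s)$, where $\sigma$ is a smooth section of $\mathcal L$ over $LU$, and $f\in\mathcal B$ vanishes outside $G_s$. On test sections we define
$$\nabla^\varepsilon(f\sigma):=Df\otimes\sigma+f\,\nabla^\varepsilon\sigma,$$
where $\nabla^\varepsilon\sigma$ at $u$ uses the connection pulled back at time $\min(\varepsilon,T(u))$.

Thus, for $\varepsilon'\le\varepsilon\le1$,
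$$\nabla^\varepsilon-\nabla^{\varepsilon'}=i\hat\alpha_{\varepsilon',\varepsilon},\qquad\hat\alpha_{\varepsilon',\varepsilon}:=\int_{\varepsilon'}^\varepsilon1_{G_s}\beta_s\,ds. \tag{3.2}$$
This 1-form is bounded for fixed $\varepsilon'$, and it is $O(1)$ as $\varepsilon'\to0$. For $\varepsilon'\geq\varepsilon/2$ it differs from $\alpha_{\varepsilon',\varepsilon}$ by $O(\varepsilon^\infty)$.

On $G_s\cap G_{s'}$, the product $\langle\sigma(u_s),\sigma'(u_{s'})\rangle$ is the restriction of a regular function. Indeed, it is a smooth function of $u_{\min(s,s')/2}$ near a compact subset of $E$, and we can multiply it by a cutoff function on $E$. The same holds for covariant derivatives taken at a fixed time. Consequently, $\langle\varphi,\psi\rangle\in\mathcal B$ for test sections $\varphi$ and $\psi$, and the Leibniz rule holds.

**Lemma 3.2.** *(a) The operator $\nabla^\varepsilon$ is well-defined, densely defined and closable. The domain $\mathcal W$ of its closure does not depend on $\varepsilon$.*

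*(b) The space $\mathcal W_b:=\mathcal W\cap L^\infty$ is a $\mathcal B$-module. Each of its elements is a limit in $\mathcal W$ of uniformly bounded test sections.*

*(c) We have $|e^{-t\nabla^{\varepsilon*}\nabla^\varepsilon}\psi|\le e^{-tD^*D}|\psi|$, and the same inequality holds for the resolvents.*

*Proof.* For (a), density follows from Lemma 2.2. Suppose $\psi_j\to0$ and $\nabla^\varepsilon\psi_j\to\xi$ in $L^2$. Let $\varphi=\chi_s\sigma(u_s)$, whose derivative lies in every $L^q$ with $q<\infty$. Apply (2.5) to $f\langle\varphi,\psi_j\rangle$ with $f$ regular, and let $j\to\infty$. This gives $\langle\varphi,\xi(X_b)\rangle=0$. Countably many $\varphi$ and $X_b$ suffice to conclude that $\xi=0$. The case $\psi_j=0$ shows that the operator is well-defined. Independence of $\varepsilon$ follows from (3.2).

For (b), let test sections $\psi_j$ converge to $\psi\in\mathcal W_b$. Replace them by $\theta(|\psi_j|^2)\psi_j$, where $\theta$ is a smooth cutoff function equal to $1$ near $[0,\|\psi\|_\infty^2]$. Both claims now follow by dominated convergence.

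Part (c) is proved in Appendix A.1. ∎

Put $\kappa:=\sqrt3/(4\pi)$ and
$$V_\Theta(u):=\kappa\int_{S^1}\langle\Theta,H\rangle(u(x))\,dx,\qquad V:=V_H.$$
Then $\mathcal H_\varepsilon$ is the self-adjoint operator of the closed form
$$Q_\varepsilon(\varphi,\psi):=\int\langle\nabla^\varepsilon\varphi,\nabla^\varepsilon\psi\rangle\,d\mu-\log\frac1\varepsilon\int V\langle\varphi,\psi\rangle\,d\mu$$
on $\mathcal W$. We use the norms $\|\psi\|_{\varepsilon,p}:=\|\nabla^\varepsilon\psi\|_2+\|\psi\|_p$.

## 4 Comparison of scales

Throughout this section $\varepsilon$ is small, $\varepsilon'\in[\varepsilon/2,\varepsilon]$, and $\alpha:=\alpha^\Theta_{\varepsilon',\varepsilon}$. Constants may depend on $M$, $H$ and $\Theta$.

### 4.1 The vector potential as a divergence

Fix a smooth $\zeta:\mathbb R\to[0,1]$ that is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$. For $s\in[\varepsilon',\varepsilon]$ and $x\in S^1$, we use the window at $x$ and put
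$$h(y):=g_s(y-x)\,\zeta\Big(\frac{y-x}\ell\Big),\qquad X_b:=he_b,\qquad k_{bc}:=\Theta(m)(u_s'(x),\bar e_b,\bar e_c).$$
We define a bivector field $K$ by its pairing with 2-forms:
$$\langle K,\Omega\rangle:=\frac12\int_{\varepsilon'}^\varepsilon ds\int_{S^1}dx\;k_{bc}\,\Omega(X_b,X_c).$$
By (2.2) we have $|k_{bc}|\le C\varepsilon^{-1/2}$. So Young's inequality gives the deterministic bound
$$|\langle K,\xi\wedge\xi'\rangle|\le C\varepsilon^{1/2}\,|\xi|\,|\xi'|. \tag{4.1}$$

Call a 1-form *admissible* if it is a finite sum of terms $f\,Df_1$ and $f\omega_0$, with $f,f_1\in\mathcal B$ and $\omega_0$ regular. Its exterior derivative is the corresponding sum of the terms $Df\wedge Df_1$ and $Df\wedge\omega_0+f\,d\omega_0$.

**Lemma 4.1.** *There is a vector field $R$ with $|R|=O(\varepsilon^{1/4})$ such that, for every admissible $\omega$,*
$$\int\omega(\alpha)\,d\mu=-\int\langle K,d\omega\rangle\,d\mu+\int\omega(R)\,d\mu.$$

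*Proof.* By (4.1) and bounded approximation in $\mathcal D$, we may assume that $\omega$ is regular. Since $k_{bc}$ is antisymmetric,
$$\tfrac12k_{bc}\,d\omega(X_b,X_c)=k_{bc}\,X_b\big(\omega(X_c)\big)-\tfrac12k_{bc}\,\omega([X_b,X_c]).$$
By (2.5), the integral of this expression equals $\int\omega(Z)\,d\mu$, where
$$Z:=(k_{bc}\delta_b-X_bk_{bc})X_c-\tfrac12k_{bc}[X_b,X_c].$$
So the formula holds with $R:=\alpha+\int_{\varepsilon'}^\varepsilon ds\int dx\,Z$. It remains to estimate $R$.

Write $\Theta_{abc}:=\Theta(m)(\bar e_a,\bar e_b,\bar e_c)$. Since $\|h\|_{L^2}\le C\varepsilon^{-1/4}$, we obtain from (2.4) and Theorem 2.3
$$k_{bc}=\Theta_{abc}(w^a_s)'(x)+O(1),\qquad\delta_b=-(w_s^b)''(x)+O(\varepsilon^{-1/4}),\qquad A_b=O(\varepsilon^{-1/4}).$$
The flow of $X_b$ fixes $m$, so
$$X_bk_{bc}=\int g_s'(x-y)\,h(y)\,\Theta(m)(e_b(y),\bar e_b,\bar e_c)\,dy.$$
This vanishes if $e_b(y)$ is replaced by $\bar e_b$. By (2.3) it is therefore $O(\varepsilon^{-3/4})$. Together with (2.6), we get
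$$Z(y)=-h(y)\big(b_c\,e_c(y)+O(\varepsilon^{-3/4})\big),\qquad b_c:=\Theta_{abc}\,(w_s^a)'(x)\,(w_s^b)''(x).$$

Let $B_s(x)\in\mathbb R^n$ be dual to $\Theta(u_s)(u_s',u_s'',\cdot)$ at $x$, and let $\Pi_y$ be the orthogonal projection to $T_{u(y)}M$. As a vector field,
$$\alpha(y)=\int_{\varepsilon'}^\varepsilon ds\int dx\;g_s(y-x)\,\Pi_yB_s(x). \tag{4.2}$$
The form $\Theta(m)$ vanishes on normal vectors. So (2.3) and (2.4) give $\Pi_yB_s(x)=b_c\,e_c(y)+O(\varepsilon^{-3/4})$ for $y\in I$.

The leading terms of $\alpha$ and $\iint Z$ cancel. What remains is $R(y)=O(\varepsilon\cdot\varepsilon^{-3/4})$, uniformly in $y$. ∎

### 4.2 The counterterm

**Lemma 4.2.** *(a) If $\Theta=H$, then*
$$|\alpha|^2=V\log\frac{(\varepsilon+\varepsilon')^2}{4\varepsilon\varepsilon'}+O(\varepsilon^{1/4}).$$

*(b) For $\varepsilon^{11/10}\le\rho\le\varepsilon$,*
$$\langle K,F_\rho\rangle=V_\Theta\log\frac{\varepsilon+\rho}{\varepsilon'+\rho}+O(\varepsilon^{1/5}).$$

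*Proof.* We use the identities
$$\int g_\tau^3\,dx=\frac1{4\sqrt3\,\pi\tau},\qquad(g_\tau')^2-g_\tau g_\tau''=\frac{g_\tau^2}{2\tau}.$$
Near the centre of a window, the covariance of $(w_s^a)'(y)$ and $(w^b_{s'})'(z)$ under $\mathbb P$ is $\delta^{ab}g_{s+s'}(y-z)$, up to $O(\varepsilon^\infty)$.

For (a), insert (4.2) twice and apply (2.4) in the window at $x$. We obtain $|\alpha|^2=\int Y(x)\,dx+O(\varepsilon^{1/4})$, where
$$Y(x)=H_{abc}H_{a'b'c}\iint ds\,ds'\int dz\;g_{s+s'}(x-z)\,\big[(w^a_s)'(w_s^b)''\big](x)\,\big[(w^{a'}_{s'})'(w^{b'}_{s'})''\big](z).$$
This is $O(1)$. We compute its conditional expectation by Wick's formula, with $\tau=s+s'$. The pairing of $a$ with $b$ vanishes by antisymmetry. The other two pairings contribute $6|H(m)|^2\big((g_\tau')^2-g_\tau g_\tau''\big)$. Hence, up to $O(\varepsilon^\infty)$,
$$\bar Y(x)=6|H(m)|^2\iint\frac{ds\,ds'}{8\sqrt3\,\pi(s+s')^2}=\kappa\,|H(m)|^2\log\frac{(\varepsilon+\varepsilon')^2}{4\varepsilon\varepsilon'}.$$
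Since $m=u(x-\ell)$, Lemma 2.4 proves (a).

For (b), note that (2.3) gives
$$(X_b)_\rho(y)=g_{s+\rho}(y-x)\big(\bar e_b+O(\varepsilon^{1/4})\big)+O(\varepsilon^\infty).$$
By (2.4) and the lower bound on $\rho$,
$$F_\rho(X_b,X_c)=\int g_{s+\rho}(y-x)^2\,\big(H_{abc}(w_\rho^a)'(y)+O(\varepsilon^{-1/20})\big)\,dy.$$
It follows that $\langle K,F_\rho\rangle=\int Y(x)\,dx+O(\varepsilon^{1/5})$, where now
$$Y(x)=\frac12\Theta_{a'bc}H_{abc}\int ds\int dy\;g_{s+\rho}(y-x)^2\,(w_s^{a'})'(x)\,(w_\rho^a)'(y).$$
This is $O(\varepsilon^{-1/40})$. Up to $O(\varepsilon^\infty)$, its conditional expectation is
$$3\langle\Theta,H\rangle(m)\int_{\varepsilon'}^\varepsilon\frac{ds}{4\sqrt3\,\pi(s+\rho)}=\kappa\,\langle\Theta,H\rangle(m)\log\frac{\varepsilon+\rho}{\varepsilon'+\rho}.$$
Again we conclude with Lemma 2.4. ∎

### 4.3 The main estimate

For $\varphi,\psi\in\mathcal W_b$, their *current* at scale $\rho$ is the 1-form
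$$J^\rho:=\langle\varphi,\nabla^\rho\psi\rangle-\langle\nabla^\rho\varphi,\psi\rangle.$$

**Lemma 4.3.** *For $p>2$ and $\varepsilon^{11/10}\le\rho\le\varepsilon$,*
$$\Big|\,i\int J^\rho(\alpha)\,d\mu-2\log\frac{\varepsilon+\rho}{\varepsilon'+\rho}\int V_\Theta\langle\varphi,\psi\rangle\,d\mu\,\Big|\le C_p\,\varepsilon^{1/6}\,\|\varphi\|_{\rho,p}\|\psi\|_{\rho,p}.$$

*Proof.* By Lemma 3.2(b) we may assume that $\varphi$ and $\psi$ are test sections. On $G_\varepsilon$, the connection $\nabla^\rho$ is the pullback at the fixed time $\rho$. So $\omega:=\chi_\varepsilon J^\rho$ is admissible, and
$$d\omega=D\chi_\varepsilon\wedge J^\rho+2\chi_\varepsilon\langle\nabla^\rho\varphi\wedge\nabla^\rho\psi\rangle+2i\chi_\varepsilon F_\rho\langle\varphi,\psi\rangle.$$

We apply Lemma 4.1. By Lemma 4.2(b), the last term of $d\omega$ produces the stated main term, with an error $O(\varepsilon^{1/5})\,|\varphi||\psi|$ under the integral. By (4.1), the middle term contributes at most $C\varepsilon^{1/2}\|\nabla^\rho\varphi\|_2\|\nabla^\rho\psi\|_2$.

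The remaining terms are $(1-\chi_\varepsilon)J^\rho(\alpha)$, $\langle K,D\chi_\varepsilon\wedge J^\rho\rangle$ and $\omega(R)$. Each is bounded by $O(\varepsilon^{1/4})\,|J^\rho|$. Finally,
$$|J^\rho|\le|\varphi||\nabla^\rho\psi|+|\nabla^\rho\varphi||\psi|,$$
so Hölder's inequality applies because $p>2$. ∎

**Proposition 4.4.** *For $p>2$ and $\varphi,\psi\in\mathcal W_b$,*
$$|Q_{\varepsilon'}(\varphi,\psi)-Q_\varepsilon(\varphi,\psi)|\le C_p\,\varepsilon^{1/6}\,\|\varphi\|_{\varepsilon,p}\|\psi\|_{\varepsilon,p}.$$

*Proof.* With $\hat\alpha=\hat\alpha_{\varepsilon',\varepsilon}$, formula (3.2) gives
$$(Q_{\varepsilon'}-Q_\varepsilon)(\varphi,\psi)=i\int J^\varepsilon(\hat\alpha)\,d\mu+\int\Big(|\hat\alpha|^2-V\log\frac\varepsilon{\varepsilon'}\Big)\langle\varphi,\psi\rangle\,d\mu.$$
We replace $\hat\alpha$ by $\alpha$, at a cost of $O(\varepsilon^\infty)$. Then we apply Lemma 4.3 with $\Theta=H$ and $\rho=\varepsilon$, and Lemma 4.2(a). The main terms cancel, because
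$$2\log\frac{2\varepsilon}{\varepsilon+\varepsilon'}+\log\frac{(\varepsilon+\varepsilon')^2}{4\varepsilon\varepsilon'}=\log\frac\varepsilon{\varepsilon'}.\qquad∎$$

## 5 The renormalized Hamiltonian

### 5.1 Existence

Let $v:=\sup V$ and $P^\varepsilon_t:=e^{-t\mathcal H_\varepsilon}$. Lemma 3.2(c) and Trotter's product formula give
$$|P_t^\varepsilon\psi|\le\varepsilon^{-vt}\,e^{-tD^*D}|\psi|. \tag{5.1}$$
This bound diverges as $\varepsilon\to0$. For small $t$, however, it is outweighed by the gain in Proposition 4.4. We fix $t_0\in(0,1]$ with $vt_0\le1/112$.

For bounded sections, $0<t\le t_0$ and $p>2$, put
$$Q_{\varepsilon,t}(\varphi,\psi):=t^{-1}\langle\varphi,(1-P^\varepsilon_t)\psi\rangle_{L^2},\qquad N_{\varepsilon,t}(\psi)^2:=|Q_{\varepsilon,t}(\psi,\psi)|+\|\psi\|_p^2.$$

**Lemma 5.1.** *For each $p>2$ there are $\varepsilon_0>0$ and $C$ such that the following hold for all $\varepsilon'\le\varepsilon\le\varepsilon_0$ and all $t\le t_0$:*

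*(a) $\frac12N_{\varepsilon_0,t}\le N_{\varepsilon,t}\le2N_{\varepsilon_0,t}$.*

*(b) $|Q_{\varepsilon',t}(\varphi,\psi)-Q_{\varepsilon,t}(\varphi,\psi)|\le C\varepsilon^{1/8}N_{\varepsilon_0,t}(\varphi)\,N_{\varepsilon_0,t}(\psi)$.*

*(c) $\|(P_t^{\varepsilon'}-P_t^\varepsilon)\psi\|_2\le C\varepsilon^{1/18}\|\psi\|_p$.*

*Proof.* First let $\varepsilon'\in[\varepsilon/2,\varepsilon]$. The two forms have the same domain, so Duhamel's formula reads
$$t\,(Q_{\varepsilon',t}-Q_{\varepsilon,t})(\varphi,\psi)=\int_0^t(Q_{\varepsilon'}-Q_\varepsilon)(P^{\varepsilon'}_{t-s}\varphi,P_s^\varepsilon\psi)\,ds.$$
By (5.1), the arguments on the right lie in $\mathcal W_b$.

The spectral theorem and the inequality $\frac12(1-z^2)\le1-z$ give
$$\int_0^tQ_\varepsilon(P^\varepsilon_s\psi,P^\varepsilon_s\psi)\,ds=\tfrac12\big(\|\psi\|_2^2-\|P_t^\varepsilon\psi\|_2^2\big)\le t\,Q_{\varepsilon,t}(\psi,\psi).$$
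With (5.1), it follows that
$$\int_0^t\|P^\varepsilon_s\psi\|_{\varepsilon,p}^2\,ds\le Ct\,\varepsilon^{-2vt}\log(1/\varepsilon)\,N_{\varepsilon,t}(\psi)^2. \tag{5.2}$$
The same bound holds for $\varphi$ with $\varepsilon'$ in place of $\varepsilon$. By (3.2), the norms $\|\cdot\|_{\varepsilon,p}$ and $\|\cdot\|_{\varepsilon',p}$ agree up to a factor $C_\eta\varepsilon^{-\eta}$, for any $\eta>0$. Since $\frac16-\frac1{56}>\frac18$, Proposition 4.4 and the Cauchy–Schwarz inequality yield
$$|Q_{\varepsilon',t}(\varphi,\psi)-Q_{\varepsilon,t}(\varphi,\psi)|\le C\varepsilon^{1/8}N_{\varepsilon',t}(\varphi)\,N_{\varepsilon,t}(\psi).$$

Taking $\varphi=\psi\neq0$ shows that $|\log(N_{\varepsilon',t}/N_{\varepsilon,t})|\le C\varepsilon^{1/8}$. Summing over dyadic scales gives (a), and then (b).

For (c), note that $tN_{\varepsilon_0,t}(\psi)^2\le C\|\psi\|_p^2$. So (b) bounds the norm of $(P^{\varepsilon'}_t-P_t^\varepsilon)\psi$ in the dual of $L^p$ by $C\varepsilon^{1/8}\|\psi\|_p$. For $\varepsilon'\ge\varepsilon/2$, its $L^p$ norm is at most $C\varepsilon^{-1/112}\|\psi\|_p$, by (5.1). The square of the $L^2$ norm is at most the product of these two bounds, and $\frac18-\frac1{112}>\frac19$. Summing over dyadic scales proves (c). ∎

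*Proof of Theorem A(a).* By Lemma 5.1(c), $P^\varepsilon_t\psi$ converges in $L^2$ for every bounded $\psi$, uniformly in $t\in[0,t_0]$. We apply Lemma A.1 to an arbitrary sequence $\varepsilon\to0$. The limit does not depend on the sequence, because two sequences can be interlaced. ∎

Lemma A.1 also shows that bounded sections lie in the domain of $e^{-t\mathcal H}$ for $t\le t_0$. So we can define $Q_{0,t}$ using $\mathcal H$, and Lemma 5.1 extends to $\varepsilon'=0$. This identifies the quadratic form of the limit.

**Proposition 5.2.** *A bounded section $\psi$ lies in $\mathcal W$ if and only if $Q_{0,t}(\psi,\psi)$ stays bounded as $t\to0$. For $\varphi,\psi\in\mathcal W_b$, the limits*
$$Q(\varphi,\psi):=\lim_{\varepsilon\to0}Q_\varepsilon(\varphi,\psi)=\lim_{t\to0}Q_{0,t}(\varphi,\psi)$$
*exist and agree. The first limit is uniform on sets that are bounded in both $\mathcal W$ and $L^\infty$.*

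*Proof.* The criterion holds for the semibounded operator $\mathcal H_{\varepsilon_0}$, by the spectral theorem. It passes to $\mathcal H$ by Lemma 5.1(a). On the sets in question, $N_{\varepsilon_0,t}$ is bounded uniformly in $t$. So the convergence in Lemma 5.1(b) is uniform, and the two limits can be interchanged. ∎

### 5.2 Independence of the embedding

*Proof of Theorem A(b).* We mark the data of a second embedding by a tilde. The space $\mathcal D$ and the potential $V$ are intrinsic.

Let $\Phi:\tilde U\to M\subset\mathbb R^n$ be the second projection followed by the first embedding, and put $z_s:=\Phi(\tilde u_s)$. Then $\tilde L_u=\mathcal L_{z_s}$ for small $s$. We expand $u(y)=\Phi(\tilde u(y))$ around $\tilde u_s(x)$, using a smooth extension of $\Phi$, and convolve with $g_s$. The linear term drops out, so $z_s-u_s=O(s^{1/2})$.

Let $\chi$ be the product of the cutoff functions of Lemma 2.2 for the two embeddings. We take them with a smaller $\delta$, so that on $\{\chi>0\}$ the segments $c_{s,\lambda}:=u_s+\lambda(z_s-u_s)$ stay in the $\delta$-neighbourhood of $M$ for $s\le\varepsilon$. There, parallel transport along $\lambda\mapsto c_{\varepsilon,\lambda}$ defines a unitary map $\Psi_\varepsilon:L\to\tilde L$. By (2.1),
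$$\big(\Psi_\varepsilon^{-1}\tilde\nabla^\varepsilon\Psi_\varepsilon-\nabla^\varepsilon\big)(X)=i\int_0^1d\lambda\int H(c',z_\varepsilon-u_\varepsilon,Xc)\,dx,\qquad c=c_{\varepsilon,\lambda}.$$
By (2.2), this 1-form is $O(\varepsilon^{1/4})$.

Similarly, $\Psi_{\varepsilon/2}^{-1}\Psi_\varepsilon$ is the holonomy around a square in $LU$. Its phase is, up to sign, the integral of $H(c',\partial_sc,z_s-u_s)$ over $x$, $\lambda$ and $s\in[\varepsilon/2,\varepsilon]$. This is $O(\varepsilon^{1/2})$. Hence $I_\varepsilon:=\chi\Psi_\varepsilon$ converges almost everywhere along $\varepsilon=2^{-j}$ to a gauge transformation $\Psi$.

The map $I_\varepsilon$ and its adjoint preserve test sections. Indeed, the coefficients that occur are smooth functions of a pair $(u_s,\tilde u_s)$, and these are regular for the rescaled diagonal embedding. By the Leibniz rule and Hölder's inequality,
$$|\tilde Q_\varepsilon(\varphi,I_\varepsilon\psi)-Q_\varepsilon(I_\varepsilon^*\varphi,\psi)|\le C\varepsilon^{1/6}\|\varphi\|_{\varepsilon,p}\|\psi\|_{\varepsilon,p}.$$
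Duhamel's formula and (5.2) now give $\langle\varphi,(\tilde P^\varepsilon_tI_\varepsilon-I_\varepsilon P_t^\varepsilon)\psi\rangle\to0$ for bounded sections and $t\le t_0$.

Thus, for bounded $\psi$, the spectral measures of $\mathcal H$ and $\Psi^{-1}\tilde{\mathcal H}\Psi$ have the same Laplace transform on $[0,t_0]$. So they coincide, and by density the operators are equal. ∎

### 5.3 Flat tori

*Proof of Theorem A(c).* Let $\mathcal C$ be a component of $\mathcal X$. On $G_\varepsilon$, membership in $\mathcal C$ is a locally constant function of $u_\varepsilon\in LU$. So $\chi_\varepsilon1_{\mathcal C}\in\mathcal B$, and letting $\varepsilon\to0$ gives $D1_{\mathcal C}=0$. Hence all our operators restrict to $\mathcal C$.

On $\mathcal C$, a loop is the sum of a fixed closed geodesic, a point of the torus, and a Gaussian loop with mean zero. The measure is a multiple of the product measure. It satisfies a logarithmic Sobolev inequality for $D$, so $e^{-t_0D^*D}$ maps $L^2$ boundedly to $L^p$ for some $p>2$ [Gro75].

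Write $P=P^\varepsilon_{t_0}$ and $P'=P^{\varepsilon'}_{t_0}$, with $\varepsilon'\in[\varepsilon/2,\varepsilon]$. By (5.1), both map $L^2$ to $L^p$ with norm at most $C\varepsilon^{-1/112}$. We have
$$P'^2-P^2=(P'-P)P+\big((P'-P)P'\big)^*.$$
By Lemma 5.1(c), this has operator norm at most $C\varepsilon^{1/18-1/112}$. So $e^{-2t_0\mathcal H_\varepsilon}$ converges in norm. Hence the $\mathcal H_\varepsilon$ are uniformly bounded below, and continuous functional calculus gives the norm convergence of the resolvents. ∎

### 5.4 Necessity of the counterterm

*Proof of Theorem B(a).* Let $\xi$ be bounded, and put $\psi:=(\nabla^{\varepsilon*}\nabla^\varepsilon+1)^{-1}\xi$. Then $\|\psi\|_\infty$ and $\|\nabla^\varepsilon\psi\|_2$ are bounded uniformly in $\varepsilon$. By (3.2), $\|\nabla^\rho\psi\|_2\le C_\eta\varepsilon^{-\eta}$ for $\rho\ge\varepsilon$.

Summing Proposition 4.4 over the scales between $\varepsilon$ and $\sqrt\varepsilon$ gives $Q_\varepsilon(\psi,\psi)\ge Q_{\sqrt\varepsilon}(\psi,\psi)-C$. Therefore
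$$\tfrac12\log(1/\varepsilon)\int V|\psi|^2\,d\mu\le\|\nabla^\varepsilon\psi\|_2^2+C\le C'.$$
By assumption, $V>0$ almost everywhere. So $\psi\to0$ in measure, and hence in $L^2$. Bounded sections are dense, which proves the claim. ∎

### 5.5 Recovering the curvature

For $\psi\in\mathcal W_b$ and a vector field $Z$, put
$$\Lambda^\rho_\psi(Z):=\int\mathrm{Im}\langle\psi,\nabla^\rho_Z\psi\rangle\,d\mu.$$
For real $f,f_1\in\mathcal B$, the Leibniz rule gives
$$2\Lambda_\psi^\rho(f_1Df)=\mathrm{Im}\,Q_\rho(ff_1\psi,\psi)+\mathrm{Im}\,Q_\rho(f\psi,f_1\psi). \tag{5.3}$$

The vector field $\alpha^\Theta_{\varepsilon/2,\varepsilon}$ is an integral over $s$ and $x$ of the fields $\sum_jB_s^j(x)\,D(u_s^j(x))$, with $B_s$ as in (4.2). For fixed $\varepsilon$, the functions $B^j_s(x)$ and $u_s^j(x)$ and their gradients are uniformly bounded. So by Proposition 5.2 the limit
$$\Lambda_\psi(\Theta,\varepsilon):=\lim_{\rho\to0}\Lambda^\rho_\psi\big(\alpha^\Theta_{\varepsilon/2,\varepsilon}\big)$$
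exists, and by (5.3) it is determined by $Q$.

**Lemma 5.3.** *We have $\displaystyle\lim_{\varepsilon\to0}\Lambda_\psi(\Theta,\varepsilon)=-\log2\int V_\Theta|\psi|^2\,d\mu$.*

*Proof.* Let $\alpha=\alpha^\Theta_{\varepsilon/2,\varepsilon}$ and $\rho=\varepsilon^{11/10}$. For $\varphi=\psi$ we have $J^\rho=2i\,\mathrm{Im}\langle\psi,\nabla^\rho\psi\rangle$, and (3.2) gives $\|\psi\|_{\rho,p}\le C_\eta\varepsilon^{-\eta}$. So Lemma 4.3 shows that $\Lambda^\rho_\psi(\alpha)$ has the stated limit.

It remains to bound the contribution of the scales $\rho_j:=2^{-j}\rho$. By (3.2),
$$\Lambda_\psi^{\rho_{j+1}}(\alpha)-\Lambda_\psi^{\rho_j}(\alpha)=-\int\omega(\hat\alpha_{\rho_{j+1},\rho_j})\,d\mu,\qquad\omega:=|\psi|^2\alpha.$$
The form $\omega$ is admissible. We replace $\hat\alpha$ by $\alpha_{\rho_{j+1},\rho_j}$ and apply Lemma 4.1 at the scale $\rho_j$, with the 3-form $H$. The remainder contributes $O(\rho_j^{1/4})$. By (4.1), the term $D|\psi|^2\wedge\alpha$ contributes $O(\rho_j^{1/2})$.

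For the term $|\psi|^2d\alpha$, we use (3.1) and (2.2) on $G_\varepsilon$. Off $G_\varepsilon$ we use the deterministic bound in (2.2), together with $\mu(\mathcal X\setminus G_\varepsilon)=O(\varepsilon^\infty)$. This gives
$$|d\alpha(X,Y)|\le O(\varepsilon^{-3/4})\,\|X\|_{L^1}\|Y\|_{L^1}.$$
At the scale $\rho_j$ we have $\|X_b\|_{L^1}\le1$ and $k_{bc}=O(\rho_j^{-1/4})$. So this term contributes $O(\rho_j^{3/4}\varepsilon^{-3/4})$, which is $O(\rho_j^{3/44})$.

The sum of these bounds over $j\geq0$ tends to zero with $\varepsilon$. ∎

*Proof of Theorem B(b).* Suppose a gauge transformation $\Psi$ intertwines the Hamiltonians of 2-bundles with curvatures $H_1$ and $H_2$. By Proposition 5.2, it identifies the two spaces $\mathcal W_b$ and the two forms $Q$. It commutes with multiplication by functions, so it preserves $\Lambda_\psi(\Theta,\varepsilon)$.

We apply Lemma 5.3 to both bundles, with $\Theta=H_1-H_2$, and subtract. This gives
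$$\int|\psi|^2\int_{S^1}|H_1-H_2|^2(u(x))\,dx\,d\mu=0$$
for all test sections $\psi$. So $H_1-H_2$ vanishes along almost every loop. Since $u(0)$ has a positive density on $M$, we conclude that $H_1=H_2$. ∎

## A Appendix

### A.1 The diamagnetic inequality

We prove Lemma 3.2(c) by the usual argument with Kato's inequality; see [Sim79]. Write $\nabla=\nabla^\varepsilon$ and $|\psi|_\eta:=(|\psi|^2+\eta^2)^{1/2}$.

Let $\psi\in\mathcal W$, and let $f\ge0$ be regular. Approximation by test sections shows that $|\psi|_\eta\in\mathcal D$, that $|D|\psi|_\eta|\le|\nabla\psi|$, and that $f\psi/|\psi|_\eta\in\mathcal W$. Moreover,
$$\mathrm{Re}\big\langle\nabla(f\psi/|\psi|_\eta),\nabla\psi\big\rangle=\langle Df,D|\psi|_\eta\rangle+f\,\frac{|\nabla\psi|^2-|D|\psi|_\eta|^2}{|\psi|_\eta}\ge\langle Df,D|\psi|_\eta\rangle.$$

Now take $\psi=(\nabla^*\nabla+\lambda)^{-1}\xi$ with $\lambda>0$, integrate, and let $\eta\to0$. We obtain
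$$\int\langle Df,D|\psi|\rangle\,d\mu+\lambda\int f|\psi|\,d\mu\le\int f|\xi|\,d\mu.$$
This extends to all $f\ge0$ in $\mathcal D$. Choosing $f=(D^*D+\lambda)^{-1}f_0$ with $f_0\ge0$ gives $|\psi|\le(D^*D+\lambda)^{-1}|\xi|$. The inequality for the semigroups follows by iteration. ∎

### A.2 Limits of semigroups for small times

The following lemma is in the spirit of the symmetric local semigroups of Klein and Landau [KL81]. It needs no uniform lower bound.

**Lemma A.1.** *Let $A_j$ be self-adjoint operators, each bounded below. Suppose that $e^{-tA_j}\psi$ converges uniformly in $t\in[0,t_0]$, for all $\psi$ in a dense subspace. Then $A_j$ converges in the strong resolvent sense to a self-adjoint operator $A$. For these $\psi$ and $t$, the vector $\psi$ lies in the domain of $e^{-tA}$, and $e^{-tA_j}\psi\to e^{-tA}\psi$.*

*Proof.* The holomorphic functions $z\mapsto e^{-zA_j}\psi$ are uniformly bounded on the strip $0<\mathrm{Re}\,z<t_0$, and they converge on the real segment. By Vitali's theorem they converge locally uniformly on the strip. Further,
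$$\|e^{-(t+i\theta)A_j}\psi-e^{-i\theta A_j}\psi\|=\|e^{-tA_j}\psi-\psi\|.$$
This tends to zero with $t$, uniformly in $j$ and $\theta$. So $e^{-i\theta A_j}$ converges strongly, locally uniformly in $\theta$.

The limit is a strongly continuous unitary group. By Stone's theorem it is $e^{-i\theta A}$ for a self-adjoint $A$, and strong resolvent convergence follows.

Let $\psi_t:=\lim_je^{-tA_j}\psi$. For continuous, compactly supported $f$, the vector $f(A)\psi_t$ equals the function $f(\lambda)e^{-t\lambda}$ of $A$ applied to $\psi$. Letting $f$ increase to $1$ proves the last claim. ∎
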